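# Bose Glass of Lieb-Liniger Bosons in a Shallow Quasiperiodic Potential: At Every Repulsion and up to the Mobility Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Lieb-Liniger bosons in a bichromatic lattice form a Bose glass in the thermodynamic limit as soon as the lowest single-particle states are exponentially localized, however shallow the lattice. At low density, the glass exists for every repulsion. At strong repulsion, it takes up all but a vanishing fraction of the densities below the mobility edge, and its compressibility tends to the single-particle density of states. The glass is therefore not squeezed out in the hard-core limit. Above the localization threshold, the algebraic melting law attributed to fractal Mott lobes can only be a crossover.

---

Repulsive bosons in an aperiodic potential can form a Bose glass (BG), a phase that is insulating and yet compressible [1,2]. In deep one-dimensional lattices, the small tunneling energy makes it hard to separate from thermal effects [3].

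Yao, Giamarchi and Sanchez-Palencia proposed to use two shallow lattices instead [4]. Their quantum Monte Carlo diagrams, computed for 83 lattice periods, show a BG at intermediate repulsion once the amplitude exceeds the single-particle threshold $V_c$. They also argued that the BG becomes singular in the hard-core limit, because the spectrum appears to have Hausdorff dimension $D_H<1$ [5]. The Mott transition of the model was studied later [6]. Simulations, however, cannot tell whether the compressibility survives the ever smaller gaps that open as the system grows. The closest rigorous results treat hard-core bosons in random potentials [7] and weakly interacting lattice fermions at small hopping [8].

Here we prove the existence of the BG in the continuum, at zero temperature and in the thermodynamic limit. Single-particle localization is the only assumption on the amplitude. We find a BG at every repulsion, and we show that at strong repulsion it extends to the mobility edge (ME). This establishes the main finding of Ref. [4], extends it to all interaction strengths, and reverses its conclusion on the hard-core limit. The proofs are in the Supplemental Material.

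***Model and approach.—*** We set $\hbar^2/2m$ and the period of the first lattice to one, so that the recoil energy is $E_r=\pi^2$. The Hamiltonian is

$$\mathcal H=\sum_j\big[-\partial_j^2+V_\theta(x_j)\big]+g\sum_{j<l}\delta(x_j-x_l),\tag{1}$$

$$V_\theta(x)=\tfrac V2\big[\cos2\pi x+\cos2\pi(rx+\theta)\big],\tag{2}$$

with $0<g\le\infty$. We assume $\mathrm{dist}(kr,\mathbb Z)\ge c/[k\ln^2(k+1)]$ for all $k\ge1$. This holds for almost every $r$ and for all quadratic irrationals.

Let $E_0$ be the bottom of the single-particle spectrum, $\gamma(E)$ the Lyapunov exponent, $\mathcal N(E)$ the integrated density of states, and $\nu=\mathcal N'$. We take $V>V_c$ to mean $\gamma(E_0)>0$, and the ME $E_c$ is the lowest zero of $\gamma$. Numerically, $V_c\simeq1.38E_r$ for $r\simeq0.807$ [4] and $V_c\simeq1.11E_r$ for the inverse golden ratio [5]. Low-energy localization is a theorem for large $V$ [9].

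In a box $J$, let $\mathcal E_N$ be the $N$-boson ground energy and $\Omega_J=\min_N(\mathcal E_N-\mu N)$. The pressure is $p=-\lim\Omega_{[0,L]}/L$, the density is $\rho=p'$, and the compressibility is $\kappa=\rho'$. We call $\mu$ *insulating with rate* $\lambda>0$ if two conditions hold:

- The one-body correlation function $g_1(x,y)$ of $[-L,L]$ converges as $L\to\infty$, and its limit obeys $\limsup_{|y|\to\infty}|y|^{-1}\ln g_1(x,y)\le-\lambda$.
- The superfluid fraction $f_s$ of a ring of length $L$ tends to zero.

A *BG point* is an insulating point with $0<\kappa<\infty$.

Our main tool is the transmission $t_J$ of a box. It is the time-integrated amplitude for adding a boson at one wall and removing it at the other. For every $g$ it obeys

$$t_{[a,c]}\le \frac{C(c-a)}{\Delta_{[a,c]}}\;t_{[a,b]}\,t_{[b,c]},\tag{3}$$

where $\Delta$ is the distance from $\mu$ to the nearest addition energy $\mu_N=\mathcal E_N-\mathcal E_{N-1}$, capped at one. Equation (3) follows from an inequality of Simon-Lieb type [10], which we obtain by writing the gas as a dimer model. Path switching for dimers is classical, and Ref. [11] derives Simon-Lieb inequalities from it for dimer and quantum XY models.

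Equation (3) carries a small transmission from one scale to all larger ones. This alone does not give a BG, since the insulating points might all lie in Mott lobes. We therefore also show that $\kappa$ is determined at a finite scale.

***Bose glass at every repulsion.—*** Our first result concerns low densities.

**Theorem 1.** *Let $\gamma(E_0)>0$, $0<g\le\infty$, and let $\epsilon>0$ be small. For all sufficiently small $\delta$ and every $\theta$, a fraction at least $1-\epsilon$ of the interval $[E_0,E_0+\delta]$ consists of BG points with rate $\gamma(E_0)-\epsilon$ and $\kappa\ge1/(2\pi V)$.*

Near $E_0$, most short boxes are empty and transmit like a single particle, whatever $g$ is. They divide the gas into clusters. The energy needed to put the first boson in a cluster sweeps the whole interval as $\theta$ varies, and this produces the compressibility.

***Bose glass up to the mobility edge.—*** Our second result concerns any localized energy range.

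**Theorem 2.** *Let $\gamma>0$ on a compact interval $I$, and let $\epsilon>0$ be small. There is $g_0<\infty$ such that, for all $g_0\le g\le\infty$ and every $\theta$, all $\mu\in I$ outside a set of measure $\epsilon$ are insulating with rate $\gamma(\mu)-\epsilon$ and satisfy*

$$|\kappa(\mu)-\nu(\mu)|<\epsilon .\tag{4}$$

*Moreover $\int_I\nu\,d\mu=\mathcal N(I)$, where $\mathcal N(I)$ is the increase of $\mathcal N$ over $I$.*

Take $I=[E_0,E]$ with $E_0<E<E_c$, so that $\mathcal N(I)>0$, and let $g\to\infty$. By Eq. (4), the measure of the BG points has lower limit at least $|\{\mu\in I:\nu>0\}|>0$. The integral of $\kappa$ over these points has lower limit at least $\mathcal N(I)$. The total increase of $\rho$ over $I$ also tends to $\mathcal N(I)$, because the convex function $p$ tends to the hard-core pressure, whose derivative $\mathcal N$ is continuous [12]. Hence **the fraction of the densities below the ME that belong to the BG tends to one.**

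***Fate of the fractal Mott lobes.—*** Theorem 2 includes $g=\infty$, so the hard-core BG has positive measure in $\mu$. So does the spectrum $\Sigma$ in any interval $I$ with $\gamma>0$ and $\mathcal N(I)>0$. Thus $D_H=1$ there, even if the gaps are dense.

In Ref. [4], the compressible fraction of hard-core bosons is identified with $\mathcal K\sim k_BT\,N_B(k_BT)/|I|$, where $N_B$ is the box-counting number of $\Sigma$. Since $k_BT\,N_B(k_BT)\ge|\Sigma\cap I|>0$, this fraction stays finite as $T\to0$. The law $\mathcal K\sim T^{1-D_H}$, with $D_H\simeq0.54$ at $V=1.5E_r$, can therefore describe only an intermediate range of temperatures.

***Conclusion.—*** Localization of the lowest single-particle states is enough to produce a BG at any repulsion, and strong repulsion extends this phase to the ME. The thresholds on $\delta$ and $g$ are not explicit, and the value of $V_c$ remains numerical. We do not prove superfluidity above the ME or address the universality of the transition. Both are natural next steps.

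---

# Supplemental Material

We derive correlation inequalities (Sec. S1) and a finite-size criterion (Sec. S2). We then deduce the properties of the phase (Sec. S3) and prove the two theorems (Sec. S4).

A *box* has integer endpoints and hard walls. Translating it by $j$ replaces $\theta$ by $\theta+jr$. Throughout, $\mu$ stays in a bounded set and $g$ stays above a fixed positive number. Constants $C,c$ may depend on these bounds, on $V$ and $r$, and on the fixed parameters $\alpha,\beta,\epsilon$ below. They do not otherwise depend on the box or on $\theta,\mu,g,\delta$.

## S1. Correlation inequalities

### A. Energy bounds

Decouple the unit cells by Neumann conditions. A cell with $k\ge2$ particles has kinetic plus interaction energy at least $ck^2$. To see this, cut it into $\lfloor k/2\rfloor$ equal parts and pair up particles that share a part. There are at least $k/4$ pairs, and each costs at least $ck$.

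Since $\Omega\le0$, the ground state of a box or ring $\Lambda$, with cell occupations $\hat n_i$ and density profile $\rho_\Lambda$, obeys

$$N+\langle\text{kinetic energy}\rangle+\sum_i\langle\hat n_i^2\rangle\le C|\Lambda|,\qquad\rho_\Lambda(x)\le C|\Lambda|.\tag{S1}$$

The second bound holds because the kinetic energy dominates $\int|\partial_x\sqrt{\rho_\Lambda}|^2$.

Inserting walls at integers $b$ raises $\Omega$ by an amount between $0$ and

$$C\sum_b\int_{b-1}^{b+1}\rho_\Lambda(x)\,dx .\tag{S2}$$

For the upper bound, localize the ground state in Fock space [13] with a cutoff that vanishes at the walls and equals one at distance $1/2$. The interaction energy decreases. The kinetic localization error and the change of potential energy are both bounded by (S2).

Let $P_L=-\int_0^1\Omega_{[0,L]}\,d\theta$. Insert walls with spacing $L$ in a long box, and choose the best of the $L$ offsets. Equidistribution then shows that $p$ exists, is independent of $\theta$, and satisfies

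$$0\le Lp-P_L\le C.\tag{S3}$$

### B. Dimer representation

Discretize space with spacing $w$, the inverse of an integer. This gives a Bose-Hubbard chain with hopping $w^{-2}$, repulsion $g/w$, one-body Hamiltonian $H_1$ and field $\psi_x=a_x/\sqrt w$.

We prove inequalities at fixed $w$ and finite $g$, with uniform constants. They extend to $g=\infty$ and then pass to the limit $w\to0$. Indeed, at fixed $N$ the quadratic forms converge and the resolvents are compact. So energies, ground states, $g_1$ and spatially smeared susceptibilities converge.

With $K=\mathcal H-\mu\hat N-\Omega\ge0$, define the ground-state functions

$$G(x,y;\tau)=\begin{cases}\langle\psi_ye^{-\tau K}\psi_x^\dagger\rangle,&\tau>0,\\ \langle\psi_x^\dagger e^{\tau K}\psi_y\rangle,&\tau\le0,\end{cases}\qquad\chi(x,y)=\int G\,d\tau .$$

They are nonnegative and symmetric in $x,y$, and $G(x,y;0)=g_1(x,y)$.

**Lemma 1.** *(i) The addition energies $\mu_N$ are nondecreasing in $N$.*

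*(ii) Let $B$ be obtained from $\Lambda$ by deleting sites, and let $\mu$ be an addition energy of neither. For $x\in B$,*

$$G_\Lambda(x,y)\le G_B(x,y)+w^{-1}\sum_{u,v}G_B(x,u)*G_\Lambda(v,y),\tag{S4}$$

$$G_B(x,y)\le G_\Lambda(x,y)+w^{-1}\sum_{u,v}G_\Lambda(x,v)*G_B(u,y).\tag{S5}$$

*The sums run over bonds with $u\in B$ and $v\notin B$. The star denotes convolution in $\tau$, and $G_B=0$ for $y\notin B$.*

*(iii) Let $\mathcal A\subset B$ lie at distance at least one from the deleted sites. The two distributions of the particles in $\mathcal A$ differ in total variation by at most the integral over $x\in\mathcal A$ of the two boundary terms above, taken at $y=x$ and $\tau=0$.*

*Proof.* Work first at positive temperature, with periodic time steps $d\tau=w/(gm)$ for a large integer $m$. A vertex consists of a site, a time slice and a label in $\{1,\dots,m\}$. A step from a vertex at site $x$ to a vertex at site $x'$ in the next slice has weight

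$$A=[1-d\tau(H_1-\mu)]_{x'x}/m\ge0 .$$

Let $Z$ be the total weight of all families of vertex-disjoint closed paths. Summing over the labels of $k$ particles on one site gives $\prod_{j<k}(1-j/m)$. This factor is at most $\exp[-d\tau(g/w)k(k-1)/2]$ and equals it up to $O(m^{-2})$. By Trotter's formula and dominated convergence, $Z$ tends to the grand partition function as $m\to\infty$.

Split each vertex $v$ into $v^{\rm in}$ and $v^{\rm out}$. Represent a step $u\to v$ by a dimer $(u^{\rm out},v^{\rm in})$. Represent an empty vertex by the dimer $(v^{\rm in},v^{\rm out})$, of weight one. Then $Z$ is a weighted count of perfect matchings.

For vertices $x,y$, let $Z(x,y)$ be the count with $x^{\rm in}$ and $y^{\rm out}$ removed. It describes a path created at $x$ and destroyed at $y$, so $mZ(x,y)/Z\to wG$ for distinct vertices. Primes will refer to $B$.

(ii) Superpose a red matching counted by $Z(x,y)$ and a blue one counted by $Z'$. Follow the alternating path from $x^{\rm in}$, which begins with a blue dimer. There are two possibilities.

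- The path ends at $y^{\rm out}$. Exchanging the colors along it gives a pair counted by $ZZ'(x,y)$.
- The path leaves $B$ through a red dimer $(u^{\rm out},v^{\rm in})$. Deleting this dimer and exchanging the colors on the rest gives a pair counted by $Z'(x,u)Z(v,y)$.

Both maps preserve weights, up to the deleted factor $A_{uv}$. They are injective because the path can be retraced from $x^{\rm in}$. Hence

$$Z(x,y)Z'\le ZZ'(x,y)+\sum_{u,v}Z'(x,u)A_{uv}Z(v,y).$$

Divide by $ZZ'$, let $m\to\infty$, and then let the temperature vanish. This gives (S4). For (S5), start from a pair counted by $ZZ'(x,y)$. The path now begins with a red dimer and can leave only through a red dimer $(v^{\rm out},u^{\rm in})$. The same operations apply.

(iii) Superpose perfect matchings counted by $Z$ and $Z'$. Exchanging the colors on all closed alternating cycles is a weight-preserving involution. It exchanges the two configurations in $\mathcal A$ at time zero, unless one of the corresponding vertices $v^{\rm out}$ lies on an open path.

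In that case, one of the two dimers at $v^{\rm out}$ is a step $(v^{\rm out},v'^{\rm in})$. Delete it. The alternating path from $v'^{\rm in}$ cannot reach $v^{\rm out}$, so it leaves $B$. Such pairs are counted by the boundary term of (S4) if the step was red, and by that of (S5) if it was blue. Summing over $v,v'$ with weight $A_{vv'}$ gives the claim.

(i) Let $Z_N$ count $N$ disjoint paths with free ends across a time slab of duration $\tau$. Superpose $N+1$ red and $N-1$ blue paths. An alternating path with both ends on the same face has one end of each color. So there is an alternating path that joins the two faces and has red ends.

Exchanging its colors gives a pair counted by $Z_N^2$, and each such pair arises at most $N$ times. Thus $Z_{N+1}Z_{N-1}\le NZ_N^2$. Letting $m\to\infty$ and then $\tau\to\infty$ gives $\mathcal E_{N+1}+\mathcal E_{N-1}\ge2\mathcal E_N$. ∎

### C. Transmission and locality

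For $J=[a,b]$, put

$$t_J=\limsup_{w\to0}w^{-2}\chi_J(a+w,b-w),\qquad Y_J=\ln(C_1|J|/\Delta_J),$$

with $C_1$ a large constant. By Sec. S1 A and Lemma 1(i), only levels with $N\le C|J|$ affect $\Delta_J$. So $\Delta_J$ is Lipschitz in $\theta$ with constant $C|J|$.

Let $\bar\chi_J$ be the integral of $\chi_J(x,y)$ over $x\in[a,a+\frac12]$ and $y\in[b-\frac12,b]$. Then

$$\chi_J\le e^{Y_J},\qquad t_J\le C\bar\chi_J\le e^{Y_J},\qquad G_\Lambda(x,y;\tau)\le C|\Lambda|\ \text{ for }|x-y|\ge1.\tag{S6}$$

To prove this, note that the interaction term in the equation of motion of $G$ has a definite sign. Therefore

$$(\partial_\tau-\partial_y^2-C)G\le\delta(\tau)\delta(x-y),\qquad(-\partial_y^2-C)\chi\le\delta(x-y).$$

By comparison on short intervals, $\chi$ is bounded in each variable by a constant plus a multiple of its local average. Its slope at a wall is likewise bounded by a multiple of its average over the adjacent half cell, if the source lies outside. Since $K\ge\Delta_J$ in the sectors $N\pm1$, the operator norm of $\chi_J$ is at most $(2N+1)/\Delta_J$. This gives the first two bounds.

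For the third, Cauchy-Schwarz and (S1) give $G\le C|\Lambda|$ when $\tau\le0$. For $0<\tau\le1$, compare with the heat kernel, which is bounded at distance at least one and also at $\tau=1$. For $\tau>1$, use $G(x,y;\tau)^2\le G(x,x;1)G(y,y;1)$.

Now integrate (S4) over $\tau$, with $\Lambda=[a,c]$, $B=[b,c]$ and starting point $c-w$. For $x\le b$ and $w\to0$,

$$w^{-1}\chi_{[a,c]}(x,c-w)\le\chi_{[a,c]}(x,b)\,t_{[b,c]}.\tag{S7}$$

Take $x=a+w$ and apply the mirror image of (S7) to the right side. This gives $t_{[a,c]}\le\chi_{[a,c]}(b,b)\,t_{[a,b]}t_{[b,c]}$, which is Eq. (3) with prefactor $e^{Y_{[a,c]}}$.

Next insert (S7) in (S4), with $\Lambda=[a,d]$ and $B=[a,c]$. For $x\le b<c\le y$,

$$\chi_\Lambda(x,y)\le e^{Y_\Lambda+Y_B}t_{[b,c]},\qquad g_1^\Lambda(x,y)\le C|\Lambda|e^{Y_B}t_{[b,c]},\tag{S8}$$

where the second bound requires $y\ge c+1$. In the same way, (S6), (S7) and Lemma 1 give the following.

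**Lemma 2.** *Let $B$ be obtained from a box or ring $\Lambda$ by inserting walls. Suppose that each point of $\mathcal A$ is separated from each new wall of its component by a box adjacent to that wall with transmission at most $t$. Then $g_1^\Lambda$ and $g_1^B$ on $\mathcal A\times\mathcal A$, and the two particle distributions in $\mathcal A$, differ by at most $C|\Lambda|^3t/\Delta_B$. Here $\Delta_B$ is the least gap among the components that meet $\mathcal A$.*

Finally, let $u_J(E)$ be the value at $b$ of the single-particle solution with $u(a)=0$ and $u'(a)=1$. Then

$$t_J=1/|u_J(\mu)|\quad\text{if the box is empty or if }g=\infty.\tag{S9}$$

In an empty box, $\chi$ is the single-particle Green function. For $g=\infty$, the Jordan-Wigner string between the two end sites is the total parity. So the end-to-end $\chi$ is the modulus of that Green function.

## S2. Finite-size criterion

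Put $\eta_L=e^{-(\ln L)^2}$.

**Proposition 3.** *Fix $\alpha\in(0,1]$ and $\epsilon>0$. There is $\epsilon_1>0$ with the following property. Let $\sigma$ be a probability measure of chemical potentials, and let $2\epsilon\le\lambda(\mu)\le C$. Suppose that $0<s\le\delta\le\frac12$ and an integer $\ell$ satisfy:*

- *(H1) $\sigma(U)\le(|U|/\delta)^\alpha$ for all intervals $U$, and $\ln(\ell/\delta)\le\epsilon_1\ell$.*
- *(H2) There is a set $\mathcal S$ of $\sigma\times d\theta$ measure at least $1-\epsilon_1$ such that $t_{[0,\ell]}(\mu',\theta')\le e^{-\lambda(\mu)\ell}$ whenever $(\mu',\theta')$ is within $s$ of $(\mu,\theta)\in\mathcal S$.*

*Then there is a set $\mathcal G$ with $\sigma(\mathcal G)\ge1-\epsilon$ on which the following holds. Let $\mu\in\mathcal G$, let $L\ge L_0=\max(Cs^{-4},e^{\ell^{1/3}})$, and let $|\mu'-\mu|\le s(\ln L)^{-C}$. For every $\theta$, any box $J$ of length $L$ whose sub-boxes all have $\Delta\ge\eta_L$ at $\mu'$ obeys*

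$$t_J(\mu')\le e^{-[\lambda(\mu)-\epsilon]L}.\tag{S10}$$

*Proof.* Counting levels gives $\sigma(\Delta_J<z)\le C|J|(z/\delta)^\alpha$. Hence $\int Y_J\,d\sigma\le C\ln(|J|/\delta)$.

*Dyadic boxes.* For $n=2^k\ell$, halve $[0,n]$ repeatedly down to length $\ell$. Call all these boxes nodes, and the shortest ones leaves. A leaf is bad if $(\mu,\theta)$, translated to its left end, lies outside $\mathcal S$. Put

$$W_k=\lambda\ell\,\#\{\text{bad leaves}\}+\sum_{\text{nodes}}(Y_J+1).$$

Let $\mathcal R_k$ be the event that some node has $\Delta<\delta n^{-3/\alpha}$. Its $\sigma\times d\theta$ measure is at most $C/n$. Define

$$d(\mu)=\int d\theta\Big[\lambda\,1_{\mathcal S^c}+\sum_{k\ge0}\Big(\frac{Y_{[0,2^k\ell]}+1}{2^k\ell}+1_{\mathcal R_k}\Big)\Big].$$

By (H1) and (H2), $\int d(\mu)\,d\sigma\le C\epsilon_1$. We take $\mathcal G=\{d\le\epsilon_1^{1/2}\}$.

Fix $\mu\in\mathcal G$ and write $\epsilon_2=\epsilon_1^{1/4}$. Since $\int W_k\,d\theta\le n\,d(\mu)$, the set $\Theta_k$ of phases outside $\mathcal R_k$ with $W_k\le\epsilon_2n$ has measure at least $1-2\epsilon_2$.

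Let $(\mu',\theta')$ be within $s_n=csn^{-1-3/\alpha}$ of $\{\mu\}\times\Theta_k$. The gap of each node then falls by at most a factor of two. Equation (3), with (H2) on good leaves and (S6) on bad ones, gives

$$\ln t_{[0,n]}(\mu',\theta')\le-\lambda n+W_k\le-(\lambda-\epsilon_2)n.\tag{S11}$$

*Arbitrary boxes.* Choose $n$ with $(\ln L)^3\le n<2(\ln L)^3$. By the Diophantine condition, $r$ has a continued-fraction denominator $Q$ with $2/s_n\le Q\le Cs_n^{-2}=o(L)$.

Any $Q$ consecutive phases $\theta+jr$ lie within $1/Q$ of the $Q$ distinct points of a uniform grid. At least $Q|\Theta_k|$ cells of that grid meet $\Theta_k$. So (S11) holds for $[j,j+n]$ for all but $2\epsilon_2L+Q$ of the integers $j\in J$.

Move through $J$ from the left. Select the block $[j,j+n]$ if it obeys (S11) and fits in $J$, and otherwise advance by one. The selected blocks cover a length of at least $L-2\epsilon_2L-Q-n$.

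Blocks and leftover stretches make at most $2L/n+1$ pieces. Join them by Eq. (3), and bound the leftovers by (S6). The total cost in $\ln t_J$ is $O[(L/n)\ln(L/\eta_L)]=O(L/\ln L)$. For small $\epsilon_1$, this proves (S10). ∎

## S3. Properties of the phase

We assume the hypotheses of Proposition 3 and put $\lambda'=\lambda-\epsilon$.

### A. Correlation function and superfluid fraction

**Proposition 4.** *For every $\theta$, Lebesgue-almost every $\mu\in\mathcal G$ is insulating with rate $\lambda'$.*

*Proof.* The set of $\mu$ for which some sub-box of $[-L,L]$ has $\Delta<L^{-5}$ has measure $O(L^{-2})$. By Borel-Cantelli, for almost every $\mu$ there is no such sub-box once $L$ is large. Then (S10) applies to all sub-boxes of length at least $R=\lceil L^{1/4}\rceil$.

By Lemma 2, passing from $[-L,L]$ to $[-L-1,L+1]$ changes $g_1(x,y)$ by at most $L^Ce^{-\lambda'L/2}$ for $|x|,|y|\le L/2$. So $g_1$ converges. Taking $L=\lceil2|y|\rceil$ and using (S8) gives $g_1(x,y)\le|y|^Ce^{-\lambda'|y|}$ for fixed $x$ and large $|y|$.

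On a ring with twist $\Phi$, the superfluid fraction is

$$f_s=\frac{L^2}{N}\lim_{\Phi\to0}\frac{\mathcal E_N(\Phi)-\mathcal E_N(0)}{\Phi^2}.$$

We bound it with a trial phase in the spirit of Ref. [14]. Let $F$ rise linearly from $0$ to $1$ across the middle third of $[0,L]$ and be constant elsewhere. Put $X=\sum_jF(x_j)$, and let $X_0$ be its mean in the box $[0,L]$.

Choose $\varphi$ with $\varphi(X+1)=\varphi(X)+1$ and $0\le\varphi'\le2$, such that $\varphi'=0$ within $1/4$ of $X_0+\mathbb Z$. Multiplying the ring ground state by $e^{i\Phi\varphi(X)}$ gives an admissible twisted state. Therefore

$$0\le f_s\le36\,\mathrm{Prob}_{\rm ring}\big[\mathrm{dist}(X-X_0,\mathbb Z)>\tfrac14\big].$$

This event depends only on the particles in the middle third. By Lemma 2, we may evaluate it in the box, with an error that tends to zero. There $N$ is fixed, so

$$\mathrm{Var}\,X=-\tfrac12\iint[F(x)-F(y)]^2\,\mathrm{Cov}[\hat\rho(x),\hat\rho(y)]\,dx\,dy .$$

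Two cells more than $2R+2$ apart become independent when a wall is inserted midway. By Lemma 2, all such pairs contribute at most $L^Ce^{-\lambda'R}$. For the other pairs, use $-\mathrm{Cov}\le\rho_\Lambda(x)\rho_\Lambda(y)$ and (S1). They contribute at most $C(R/L)^2RL=O(L^{-1/4})$. Chebyshev's inequality gives $f_s\to0$. ∎

### B. Compressibility

Write $D_hf(\mu)=[f(\mu+h)-2f(\mu)+f(\mu-h)]/h^2$, with $h$ a negative power of two. Since $p$ is convex, $D_hp\to\kappa$ almost everywhere.

**Proposition 5.** *If $h\le cL_0^{-16}$, then $|\kappa-D_hp|\le Ch^{1/8}$ on $\mathcal G$, outside a set of Lebesgue measure $Ch^{1/8}$.*

*Proof. Step 1: reduction to a finite box.* We cancel the wall contributions by using $p_L=P_{L+1}-P_L$, much as is done for Lyapunov exponents in Ref. [15]. Fix $\beta\in(0,1]$, and suppose $L=\lceil h^{-\beta}\rceil\ge CL_0$. We claim that

$$|D_{h'}p-D_{h'}p_L|\le Ch\quad\text{on }\mathcal G,\text{ for }h'=h,\ h/2.\tag{S12}$$

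Let $N_J$ be the ground-state particle number. Then

$$p_{j+1}'-p_j'=\int d\theta\,\big[N_{[-1,j+1]}-N_{[-1,j]}-N_{[0,j+1]}+N_{[0,j]}\big].$$

Take $L\le j\le L'=\lceil h^{-4}\rceil$ and $|\mu'-\mu|\le h$, and put $k=\lfloor j/2\rfloor$. Suppose all sub-boxes of $[-1,j+1]$ have $\Delta\ge\eta_k$ at $\mu'$. Then (S10) applies to $[0,k]$ and $[k,j]$.

Split each particle number into its mean values to the left and right of $k$. By Lemma 2, the left parts change by an exponentially small amount when the right wall moves, and conversely. So the bracket is exponentially small. Being an integer, it vanishes.

Otherwise the bracket is at most $Cj$, and this occurs on a set of $\mu'$ of measure at most $Cj^3\eta_k$. Hence

$$\sum_{j=L}^{L'}\int_{\mu-h}^{\mu+h}|p_{j+1}'-p_j'|\,d\mu'\le Ch^3,$$

because $\eta_k$ decays faster than any power. It follows that $|D_{h'}(p_j-p_L)|\le Ch$ for $L\le j\le L'$. By (S3), the average of $p_j$ over $L\le j<L'$ equals $p+O(h^4)$. This proves (S12).

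*Step 2: regularity in a finite box.* By Lemma 1(i),

$$P_L(\mu)=\sum_{N\le CL}\int[\mu-\mu_N(\theta)]_+\,d\theta .$$

Each $\mathcal E_N(\theta)$ is analytic and periodic. Second-order perturbation theory gives $\mathcal E_N''\le CN$. Since $\int\mathcal E_N''\,d\theta=0$, each level $f=\mu_N$ has $\int|f''|\,d\theta\le CL$.

Fix $z>0$ and a smooth cutoff $0\le\omega\le1$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. Split $F(\mu)=\int(\mu-f)_+d\theta$ as $F_1+F_2$, using the weights $\omega(f'/z)$ and $1-\omega(f'/z)$. For a test function $\phi$,

$$\int\phi'F_1''\,d\mu=-\int\phi(f)\,\frac{d}{d\theta}\frac{\omega(f'/z)}{f'}\,d\theta .$$

So $F_1''$ has total variation at most $CL/z^2$. Both $D_hF_1$ and $D_{h/2}F_1$ are averages of $F_1''$ over $[\mu-h,\mu+h]$. They therefore differ by at most $z$, outside $CL/z^3$ intervals of length $4h$.

Let $M$ be the number of components of $\{|f'|<3z\}$ that meet $\{|f'|\le2z\}$. The bound on $\int|f''|$ gives $M\le1+CL/z$. The support of $F_2''$ lies in the images of these components, whose total length is at most $3z$. Altogether,

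$$|D_hF-D_{h/2}F|\le z\tag{S13}$$

outside $CL/z^3$ intervals of length $4h$ and $M$ intervals of total length $3z+2Mh$.

Take $\beta=1/16$ and $z=h^{1/4}$, and sum over the levels of the boxes $L$ and $L+1$. With (S12), this gives $|D_hp-D_{h/2}p|\le Ch^{1/8}$ on $\mathcal G$, outside a set of measure $Ch^{1/8}$. Summing over $h,h/2,h/4,\dots$ completes the proof. ∎

## S4. Proofs of the theorems

### A. Single-particle input

Let $e_1<e_2<\dots$ be the eigenvalues of $[0,\ell]$. We use the following standard facts [16].

- The function $u=u_{[0,\ell]}$ obeys $u(E)/u(E')=\prod_j(e_j-E)/(e_j-E')$.
- For $E$ nonreal or below $E_0$, one has $\ell^{-1}\ln|u(E)|\to\gamma(E)$.
- The Thouless formula holds: $\gamma(E)-\gamma(E')=\int\ln\big|\frac{E-e}{E'-e}\big|\,d\mathcal N(e)$.
- Dirichlet bracketing gives $\int\#\{j:e_j\le E\}\,d\theta\le\ell\,\mathcal N(E)$.

We also use Theorem 1 of Ref. [17]. It concerns cocycles over a rotation satisfying our Diophantine condition that are analytic in the phase and Hölder in a parameter. Their Lyapunov exponents are Hölder in that parameter near any point where they are distinct.

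Apply it to the transfer matrix over one period, with complex $E$. Wherever $\gamma>0$, the function $\gamma$ is locally Hölder with some exponent $\alpha$. So is $\mathcal N$, since the Thouless formula gives

$$\gamma(E+iz)-\gamma(E)\ge\tfrac12\ln2\;\mathcal N([E-z,E+z]).$$

### B. Low density: Theorem 1

It suffices to treat $I_\delta=[E_0+\delta/2,E_0+\delta]$, and then take a union over $\delta,\delta/2,\dots$ and rename $\epsilon$. Put

$$\ell=\lceil(\ln\delta)^2\rceil,\qquad\zeta=\delta^{\alpha/4},\qquad\lambda=\gamma(E_0)-\epsilon .$$

*Empty boxes.* The phases with $e_1<E_0+2\zeta$ have measure at most $C\ell\zeta^\alpha$, which tends to zero. For the other phases, and any fixed $z\ge\zeta$,

$$\ln\frac{u(E_0-z)}{u(E_0+\zeta)}\le\sum_j\ln\Big(1+\frac{4z}{e_j-E_0}\Big).$$

By bracketing, the phase average of the right side is at most $\ell\int\ln[1+4z/(e-E_0)]\,d\mathcal N(e)$. This integral tends to zero with $z$, by Hölder continuity at $E_0$. Also, $\ell^{-1}\ln u(E_0-z)\to\gamma(E_0-z)\ge\gamma(E_0)$.

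Choose $z$ small and then $\delta$ small. Outside a set of phases of measure $\epsilon_1$, we obtain $e_1\ge E_0+2\zeta$ and $u(E_0+\zeta)\ge e^{\lambda\ell}$. By Sturm comparison and (S9), such a phase $\theta$ has

$$t_{[0,\ell]}(\mu',\theta')\le e^{-\lambda\ell}\quad\text{for }\mu'\le E_0+2\delta,\ |\theta'-\theta|\le c\zeta,\tag{S14}$$

for every $g$.

Proposition 3 thus applies to normalized Lebesgue measure on $I_\delta$, with $s=\delta/2$ and $L_0=C\delta^{-4}$. Proposition 4 gives the insulating properties. Choose $h$ within a factor of two of $\delta^{70}$. By Proposition 5, it remains to prove

$$D_hp\ge\frac1{\pi V}-o(1)\quad\text{on }I_\delta.\tag{S15}$$

*Clusters.* By the estimates above, there is an arc $S$ of phases, of length $c\zeta$, with two properties for $\mu\le E_0+2\delta$. The box $[-\ell-1,\ell+1]$ is empty, with $\Delta\ge c\zeta$. The boxes $[-\ell-1,-1]$ and $[1,\ell+1]$ obey (S14). By Lemma 2, in any larger box $\Lambda$ the mean number of particles in $[-1,1]$ is at most $C|\Lambda|^4e^{-\lambda\ell}/\zeta$.

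Let $Q_k$ be the continued-fraction denominators of $r$, and let $\|\cdot\|$ be the distance to $\mathbb Z$. Shrink $S$ to length $\|Q_kr\|+\|Q_{k+1}r\|$, with $k$ as small as possible. Then $S$ splits into two arcs $S_1,S_2$, on which the first-return times of the rotation are $q_1=Q_{k+1}$ and $q_2=Q_k$. The Diophantine condition gives

$$q_i,\ 1/|S_i|\le\zeta^{-1}|\ln\zeta|^C .$$

Take a box of length $\lceil\delta^{-200}\rceil$. Insert a wall at every $j$ with $\theta+jr\in S$ that lies more than $\ell+1$ from the ends. By (S2), the cost is smaller than any power of $\delta$. The two end pieces have length $O(1/\delta)$. Averaging over $\theta$ and using (S3) gives

$$p=\tilde p+O(\delta^{199}),\qquad\tilde p(\mu)=\sum_{i=1,2}\sum_{N\ge1}\int_{S_i}\big[\mu-\mu_N^{[0,q_i]}(\theta)\big]_+d\theta .\tag{S16}$$

Every term of $\tilde p$ is convex. The level $\mu_1$ is the lowest single-particle eigenvalue, and $|\partial_\theta\mu_1|\le\pi V$.

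*The first level sweeps the window.* Localizing an approximate single-particle ground state gives a box of length $C\delta^{-1/2}$ with $e_1\le E_0+\delta/8$ on an arc of phases of length $c\delta$. By (S3), $p(E_0+\delta/4)\ge c\delta^{5/2}$. So $\tilde p(E_0+\delta/4)>0$, and $\mu_1<E_0+\delta/4$ somewhere on one of the arcs $S_i$.

On the other hand, the phases with $\mu_1\le E_0+2\delta$ have measure at most $Cq_i\delta^\alpha\ll|S_i|$. Hence $\mu_1$ crosses all of $[E_0+\delta/4,E_0+2\delta]$ on that arc, at speed at most $\pi V$.

It follows that $\tilde p''\ge1/(\pi V)$ on this interval, as a measure. The error in (S16) contributes $O(\delta^{59})$ to $D_hp$. This proves (S15) and Theorem 1. ∎

### C. Strong repulsion: Theorem 2

*Initial scale.* Let $\sigma$ be any probability measure on $I$ with $\sigma(U)\le C|U|^\alpha$. The product formula gives

$$\frac{\ln|u(\mu)|}{\ell}=\frac{\ln|u(\mu+iz)|}{\ell}-\frac1{2\ell}\sum_j\ln\Big(1+\frac{z^2}{(\mu-e_j)^2}\Big).$$

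The first term tends to $\gamma(\mu+iz)\ge\gamma(\mu)$. The $\sigma$-integral of the second is $O(z^\alpha)$, uniformly in $\ell$. So $|u(\mu)|\ge e^{(\gamma-\epsilon/4)\ell}$, outside a set whose $\sigma\times d\theta$ measure tends to zero as $\ell\to\infty$.

At $g=\infty$, (S8) and (S9) give

$$\bar\chi_{[0,\ell]}\le e^{Y_{[0,\ell]}+Y_{[0,\ell-1]}}\big/|u_{[1,\ell-1]}| ,$$

and the $Y$'s have mean $O(\ln\ell)$. We can therefore fix a large $\ell$ obeying (H1) and a compact set $\mathcal S$ of measure at least $1-\epsilon_1$, on which $\Delta_{[0,\ell]}>0$ and $C\bar\chi_{[0,\ell]}\le\frac12e^{-(\gamma-\epsilon)\ell}$.

Where $\Delta>0$, the quantity $\bar\chi$ is jointly continuous in $(1/g,\mu,\theta)$, including at $1/g=0$. This follows from norm-resolvent convergence in the three sectors $N$ and $N\pm1$. By compactness and (S6), (H2) holds with $\lambda=\gamma-\epsilon$ and one value of $s$, for all $g$ above some $g_0$.

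*Insulation and Eq. (4).* Take $\sigma$ to be normalized Lebesgue measure. Proposition 4 gives the insulating properties. Proposition 5 gives a single $h$ for which $\kappa$ is close to $D_hp$, outside a small set, for every $g\in[g_0,\infty]$.

By (S3) and convergence at fixed $L$, the pressure tends uniformly to its hard-core value as $g\to\infty$. So does $D_hp$. Since $\kappa=\nu$ at $g=\infty$, Eq. (4) follows after increasing $g_0$ and renaming $\epsilon$.

*The identity $\int_I\nu=\mathcal N(I)$.* We must show that $d\mathcal N$ has no singular part in $I$. For lattice operators and almost every frequency, this is due to Goldstein and Schlag [18]. The use of Hölder continuity to discard flat levels also appears in Ref. [19]. We need a continuum version, which follows from Sec. S3 B.

Assume $\mathcal N(I)>0$. Take $g=\infty$ and let $\sigma$ be $d\mathcal N$, normalized on $I$. The levels $f$ are now single-particle eigenvalues. We claim that $M\le CL^3$ in (S13) when $z$ is an inverse power of $L$.

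Iterate the Volterra equation for $u=u_{[0,L]}$. Its $k$th term is a polynomial of degree $k$ in $(E,\cos2\pi\theta,\sin2\pi\theta)$, bounded by $C^kL^{2k+1}/(2k+1)!$. Truncation at degree $C'L$ gives a polynomial $\tilde u$ within $e^{-C''L}$ of $u$ in $C^2$. Here $C''$ can be made arbitrarily large by increasing $C'$.

At an eigenvalue, $\partial_Eu\,\partial_xu=\int_0^Lu^2dx$, so $|\partial_Eu|\ge e^{-CL}$. The derivatives of $u$ up to second order are at most $e^{CL}$. By the implicit function theorem, $\tilde u$ has a simple, analytic, periodic zero $\tilde f(\theta)$ with $\|\tilde f-f\|_{C^1}\le e^{-L}$.

Each component counted by $M$, unless it is the whole circle, contains a point with $\tilde f'=\pm5z/2$. These points are isolated real solutions of

$$\tilde u=0,\qquad\partial_\theta\tilde u\pm\tfrac52z\,\partial_E\tilde u=0,\qquad\cos^2 2\pi\theta+\sin^2 2\pi\theta=1 .$$

Equations of degree at most $d$ in three real variables define at most $d(2d-1)^2$ connected components [20]. This proves the claim.

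Summed over the levels, the exceptional set in (S13) now has $\sigma$-measure at most $CL^2z^{-3}h^\alpha+CL^4(z+h)^\alpha$. Take $z=h^{\alpha/4}$ and $\beta$ sufficiently small. With (S12), we get $|D_hp-D_{h/2}p|\le Ch^c$ on $\mathcal G$, outside $\sigma$-measure $Ch^c$.

By Borel-Cantelli, $D_hp$ stays bounded at $\sigma$-almost every point of $\mathcal G$. But

$$D_hp\ge\frac{\mathcal N([\mu-h/2,\mu+h/2])}{2h},$$

and the right side diverges almost everywhere with respect to the singular part of $\sigma$. That part therefore has mass at most $\epsilon$. Since $\epsilon$ is arbitrary, it vanishes. ∎
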